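\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{amsthm}
\theoremstyle{remark}
\newtheorem{theorem}{\indent\emph{\textbf{Theorem}}}
\newtheorem{lemma}{\indent\emph{\textbf{Lemma}}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Optimal Bounds on the Coherence of Superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How coherent can a superposition be, once the amplitudes and the coherences of its terms are known? For the relative entropy of coherence, we show that the linear inequalities governing this question are extremized by qubit states, whatever the dimension. We obtain:
1) for two orthogonal terms, the exact upper bound for all amplitudes and all coherences;
2) for two arbitrary terms, the best possible constants in the upper and lower bounds.
For orthogonal terms we also find the best convex lower bound. It is exact when the larger amplitude is at least $c_*\approx0.834$, and the whole range of the coherence is then determined. Finally, we give a bound for $n$ terms with the optimal additive constant $\log n$, which holds for entanglement as well.
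\end{abstract}

\maketitle

\emph{Introduction.---}The framework of Baumgratz, Cramer and Plenio \cite{BCP} treats coherence as a quantifiable resource. For a pure state, the relative entropy of coherence is the Shannon entropy of the squared moduli of its components in the reference basis. Following the work of Linden, Popescu and Smolin on entanglement \cite{LPS}, Yue et al. \cite{Yue} asked how this quantity behaves under a superposition of normalized states,
\begin{equation}
s|\Omega\rangle=\alpha|\Phi\rangle+\beta|\Psi\rangle ,
\end{equation}
where $s>0$ normalizes $|\Omega\rangle$. Write $a=|\alpha|$, $b=|\beta|$, and let $C_\Omega,C_\Phi,C_\Psi$ be the three coherences. For $a^2+b^2=1$ they proved
\begin{equation}\label{eq:yue}
s^2C_\Omega\le2\left[a^2C_\Phi+b^2C_\Psi+h(a^2)\right],
\end{equation}
together with a lower bound. Here $h$ is the binary entropy, and logarithms are in base 2.

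The strongest bounds that we know in terms of these data are those of Gour \cite{Gour}. They were stated for entanglement, and they apply to coherence through the map $|i\rangle\mapsto|ii\rangle$; see Refs.~\cite{Yue2,Guo} for direct treatments of coherence. After a change of parameter, Gour's upper bound reads
\begin{equation}\label{eq:gour}
s^2C_\Omega\le\frac{a^2C_\Phi}{\lambda}+\frac{b^2C_\Psi}{1-\lambda}+G_\lambda,\qquad0<\lambda<1,
\end{equation}
with $G_\lambda=M\,h\big(a^2/(\lambda M)\big)$ and $M=a^2/\lambda+b^2/(1-\lambda)$. Inequality (\ref{eq:yue}) is the case $\lambda=1/2$. Gour and Roy \cite{GR} deduced the square-root form $(a\sqrt{C_\Phi+1}+b\sqrt{C_\Psi+1})^2$ and extended the bounds to $n$ terms. Other works use different data, such as the $l_1$ norm of coherence \cite{Yuwen} or R\'enyi entropies of the terms \cite{NW}.

Two observations guide our study. First, for an equal superposition of orthogonal states, $G_\lambda=h(\lambda)/[2\lambda(1-\lambda)]\ge2$. Thus (\ref{eq:gour}) allows two bits when both terms are incoherent, although the true value is one bit. Second, a component of very small weight can carry finite coherence if it is spread over enough basis states, as in the examples of Refs.~\cite{LPS,Gour}. The extremal states found below are qubit states with such a component attached.

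Our bounds are independent of the dimension. We call a triple $(C_\Phi,C_\Psi,C_\Omega)$ \emph{attainable} if it is a limit of triples realized by finite-dimensional states with the prescribed $a,b,s$. In statements about orthogonal terms, these states are required to be exactly orthogonal. A bound is \emph{exact} if equality in it is attainable for all $C_\Phi,C_\Psi\ge0$. Throughout, $|a-b|<s<a+b$. This excludes only cases in which $|\Omega\rangle$ equals one of the terms up to a phase.

The paper proceeds in three stages. We first prove the reduction to a qubit. We then derive upper bounds for orthogonal terms, for non-orthogonal terms and for many terms. The lower bounds come last, followed by a conclusion.

\emph{Reduction to a qubit.---}Let $\eta(t)=-t\log t$. For $v\in\mathbb C^d$ define
\begin{equation}
F(v)=\sum_i\eta(|v_i|^2)-\eta(\|v\|^2).
\end{equation}
This is $\|v\|^2$ times the coherence of $v/\|v\|$. With $x=\alpha|\Phi\rangle$, $y=\beta|\Psi\rangle$ and $z=x+y$, we have $F(x)=a^2C_\Phi$, $F(y)=b^2C_\Psi$ and $F(z)=s^2C_\Omega$. Our assumption on $s$ says that $x$ and $y$ are linearly independent over $\mathbb R$.

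The first lemma supplies the examples that we need.

\begin{lemma}\label{lem:tail}
Let $\mathcal V\subset\mathbb C^d$ be a real-linear subspace and let $c:\mathcal V\to\mathbb R$ be linear. There are real-linear isometries $W_N:\mathcal V\to\mathbb C^{d+N}$ such that
\begin{equation}
\lim_{N\to\infty}F(W_Nv)=F(v)+c(v)^2,\qquad v\in\mathcal V.
\end{equation}
If $\mathcal V$ consists of real vectors, so does its image.
\end{lemma}

\begin{proof}
Write $c(v)=\mathrm{Re}\langle w|v\rangle$ with $w\in\mathcal V$. For large $N$, put $\epsilon=1/\log N$ and let $\delta$ be the small positive root of $2\delta-\delta^2\|w\|^2=\epsilon$. Set
\[
W_Nv=\big(v-\delta c(v)w\big)\oplus\sqrt{\epsilon/N}\,c(v)\,(1,\dots,1).
\]
The first block has squared norm $\|v\|^2-\epsilon c(v)^2$, so $W_N$ is an isometry. This block tends to $v$. The last $N$ components contribute $\eta(\epsilon c(v)^2)+c(v)^2$ to $F$, which tends to $c(v)^2$.
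\end{proof}

The second lemma is the main step. For $0<\lambda<1$ let
\begin{equation}
D_\lambda(x,y)=F(x+y)-\frac{F(x)}{\lambda}-\frac{F(y)}{1-\lambda}.
\end{equation}
The proof reweights measurement outcomes and counts stationary points. These ideas were used for the accessible information by Davies \cite{Davies} and Keil \cite{Keil}, respectively.

\begin{lemma}\label{lem:qubit}
Let $x,y\in\mathbb C^d$ satisfy $\|x\|=a$, $\|y\|=b$ and $\|x+y\|=s$. There are $x',y'\in\mathbb C^2$ with the same three norms such that $D_\lambda(x',y')\ge D_\lambda(x,y)$. If $\langle x|y\rangle$ is real, then $x',y'$ can be chosen in $\mathbb R^2$.
\end{lemma}

\begin{proof}
Put $\kappa=\lambda(1-\lambda)$ and $\ell=x/\lambda-y/(1-\lambda)$. Then $x=\lambda[z+(1-\lambda)\ell]$ and $y=(1-\lambda)[z-\lambda\ell]$. Call $(z_i,\ell_i)$ the $i$th \emph{column}, and let
\[
\Gamma_i=\big(|z_i|^2,\ \mathrm{Re}\,\bar z_i\ell_i,\ |\ell_i|^2\big).
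\]
Fixing $a,b,s$ is the same as fixing $\sum_i\Gamma_i$. Since $F$ is homogeneous of degree two, $D_\lambda$ equals a constant plus $\sum_ig(z_i,\ell_i)$, where for scalar arguments
\begin{align}
g(z,\ell)={}&\eta(|z|^2)-\lambda\,\eta(|z+(1-\lambda)\ell|^2)\nonumber\\
&-(1-\lambda)\,\eta(|z-\lambda\ell|^2).
\end{align}
The value $g(z_i,\ell_i)$ depends only on $\Gamma_i$. From $\eta(mp)=m\eta(p)+p\eta(m)$ we get, for $m>0$,
\begin{equation}\label{eq:scale}
g(\sqrt m\,z,\sqrt m\,\ell)=m\,g(z,\ell)+\kappa|\ell|^2m\log m .
\end{equation}

For fixed $d$ the constraint set is compact. Among the maximizers of $D_\lambda$, choose one with the fewest nonzero columns, and disregard its zero columns. By (\ref{eq:scale}), merging two columns with proportional $\Gamma_i$ does not decrease $D_\lambda$. Hence no two $\Gamma_i$ are proportional. Suppose that there are at least three columns.

\emph{Step 1: all columns are real up to a phase.}
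Suppose that $\bar z_1\ell_1\notin\mathbb R$. Then every triple close to $\Gamma_1$ is realized by some column. Vary the last two entries of $\Gamma_1$, and rescale $\Gamma_2$ and $\Gamma_3$. These four parameters are subject to three linear constraints. So there is a segment of feasible points with the maximizer in its interior.

Along this segment $\Gamma_1$ is not constant, because $\Gamma_2$ and $\Gamma_3$ are not proportional. The numbers $|z_1+(1-\lambda)\ell_1|^2$ and $|z_1-\lambda\ell_1|^2$ are linear in $\Gamma_1$, and together with the fixed number $|z_1|^2$ they determine it. Thus the first column contributes a strictly convex function on the segment. The other two contribute convex functions by (\ref{eq:scale}). This contradicts maximality.

After removing the phases, our maximizer is therefore real.

\emph{Step 2: a real maximizer has at most two columns.}
The function $g$ is $C^1$ on $\mathbb R^2$. The gradients of the three constraints are independent, because the vectors $z$ and $\ell$ are. Hence there are Lagrange multipliers such that every column is a critical point of
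\begin{equation}\label{eq:lag}
g(z,\ell)-\Lambda_2z^2-\Lambda_1z\ell-\Lambda_0\ell^2 .
\end{equation}
For $\ell\ne0$ use the coordinates $t=z/\ell$ and $P=\ell^2$. Let $V(t)=g(t,1)$ and $f(t)=V(t)-\Lambda_2t^2-\Lambda_1t-\Lambda_0$. By (\ref{eq:scale}), expression (\ref{eq:lag}) equals $Pf(t)+\kappa P\log P$. The columns with $\ell_i\ne0$ have distinct $t_i$ and satisfy
\begin{equation}\label{eq:crit}
f'(t_i)=0,\qquad f(t_i)=-\kappa\log(eP_i).
\end{equation}
Differentiation gives
\begin{align}
V''(t)&=4\log\frac{|t+1-\lambda|^{\lambda}\,|t-\lambda|^{1-\lambda}}{|t|},\\
V'''(t)&=\frac{4\kappa\log e}{t\,(t+1-\lambda)(t-\lambda)} .
\end{align}
On $t<0$, the function $V''$ thus decreases strictly from $0$ to $-\infty$ and then increases strictly to $+\infty$. On $t>0$, it decreases strictly from $+\infty$ to $-\infty$ and then increases strictly to $0$. The function $V'$ is continuous, and $V'(t)=O(1/|t|)$ as $|t|\to\infty$.

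Suppose first that some column has $\ell_i=0$. There is only one such column. The gradient of $g$ vanishes there, so $\Lambda_1=\Lambda_2=0$. All other columns then satisfy $V'(t_j)=0$. But $V'$ decreases, increases and decreases again, with limit $0$ at both ends, so it has exactly one zero. This leaves at most two columns.

Otherwise, take three columns, with distinct $t_1,t_2,t_3$. The set where $V''<2\Lambda_2$ has at most one component on each half-line. Hence $f'$ is strictly decreasing on at most two intervals and strictly increasing on the remaining intervals. So $f$ has at most two strict local maxima. After relabeling, there are points $t'\ne t_2$ arbitrarily close to $t_2$ with $f(t')\ge f(t_2)$.

Replace $t_2$ by such a $t'$, and choose new weights $P_1',P_2',P_3'$ that preserve $\sum_{i=1}^3P_i(t_i^2,t_i,1)$. This is a Vandermonde system. Its solution is positive for $t'$ close to $t_2$, and it differs from $(P_1,P_2,P_3)$. The constraints still hold, so by (\ref{eq:crit}) the change in $D_\lambda$ is
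\begin{align*}
&P_2'\,[f(t')-f(t_2)]\\
&\quad+\kappa\sum_{i=1}^3\Big[P_i'\log\frac{P_i'}{P_i}-(P_i'-P_i)\log e\Big]>0 .
\end{align*}
This contradiction proves the first assertion. The merging argument and Step 2 also show that the maximum over real vectors is reached in $\mathbb R^2$.

\emph{Step 3: real overlap.}
Let $\langle x|y\rangle$ be real. It remains to find real vectors that do at least as well as $x,y$. Choose the phases of the basis so that $z$ is real, and write $x=\xi+i\zeta$ with real vectors $\xi,\zeta$. Then $\zeta\cdot z=0$, and we may assume $\zeta\ne0$. The equation $\|\xi+\tau\zeta\|^2=\|\xi\|^2+\|\zeta\|^2$ has two real roots $\tau_\pm$, with $\tau_+\tau_-=-1$.

Let $\tau$ be the random variable with values $\tau_\pm$ and mean zero. Then $\mathbb E\tau^2=-\tau_+\tau_-=1$. The real vectors $x_\tau=\xi+\tau\zeta$ and $y_\tau=z-x_\tau$ have norms $a,b$ and sum $z$. Moreover,
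\[
\mathbb E\,x_{\tau,i}^2=|x_i|^2,\qquad\mathbb E\,y_{\tau,i}^2=|y_i|^2 .
\]
Concavity of $\eta$ gives $D_\lambda(x,y)\le\mathbb E\,D_\lambda(x_\tau,y_\tau)$, so one of the two real pairs suffices.
\end{proof}

\emph{The upper bounds.---}We now apply the two lemmas, beginning with the case in which the answer is complete.

\emph{1. Orthogonal states.}
Let $\langle\Phi|\Psi\rangle=0$ and $a^2+b^2=1$, so that $s=1$. Define $\varphi\in(0,\pi/4]$ by $\sin\varphi=\min\{a,b\}$, and put
\[
H(\theta)=h(\sin^2\theta).
\]
The function $H$ is even, has period $\pi/2$, and increases from $0$ to $1$ on $[0,\pi/4]$. The triples $(C_\Phi,C_\Psi,C_\Omega)$ of orthogonal $x,y\in\mathbb R^2$ are exactly $(u,u,K_\pm(u))$, where
\begin{equation}\label{eq:K}
u=H(\theta),\quad K_\pm(u)=H(\varphi\pm\theta),\quad0\le\theta\le\tfrac\pi4 .
\end{equation}
We have $K_-\le K_+$, since $|\cos2(\varphi+\theta)|\le\cos2(\varphi-\theta)$.

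For $0<\theta<\pi/4$, with $c=\cos2\theta$ and up to the common factor $\log e$,
\begin{align}
H'&=2\sin2\theta\,\artanh c,\qquad H''=4(c\artanh c-1),\nonumber\\
H''''&=16\Big[1+\frac1{1-c^2}-c\artanh c\Big].\label{eq:der}
\end{align}
Thus $H'$ is positive and concave, so $H''/H'$ is decreasing. Also, $H''$ is convex, because $\artanh c\le c/(1-c^2)$.

\begin{theorem}\label{thm:orth}
Let $|\Phi\rangle,|\Psi\rangle$ be orthogonal and $a^2+b^2=1$. Then $C_\Omega\le U$, where
\begin{align}
U=\max_\theta\Big\{H(\varphi+\theta)+\big[&a\sqrt{C_\Phi-H(\theta)}\nonumber\\
&+b\sqrt{C_\Psi-H(\theta)}\,\big]^2\Big\}.\label{eq:U}
\end{align}
The maximum is over $0\le\theta\le\pi/4-\varphi$ with $H(\theta)\le\min\{C_\Phi,C_\Psi\}$. This bound is exact.
\end{theorem}

\begin{proof}
Write $a^2/\lambda=a^2+abk_1$ and $b^2/(1-\lambda)=b^2+abk_2$. As $\lambda$ varies, $(k_1,k_2)$ covers the curve $k_1k_2=1$ in the positive quadrant. Lemma \ref{lem:qubit} and (\ref{eq:K}) give
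\begin{align}
C_\Omega\le\max_u\big\{K_+(u)&+(a^2+abk_1)(C_\Phi-u)\nonumber\\
&+(b^2+abk_2)(C_\Psi-u)\big\}.\label{eq:lin}
\end{align}
We may restrict $u$ to $[0,u_0]$ with $u_0=H(\pi/4-\varphi)$, since $K_+$ reaches its largest value $1$ at $u_0$ and the other terms decrease with $u$. On this interval $K_+$ is concave. Indeed, its slope $H'(\varphi+\theta)/H'(\theta)$ decreases because $H''/H'$ does.

The right side of (\ref{eq:lin}) is affine in $(k_1,k_2)$ along each line $k_1+k_2=\mathrm{const}$. Every point with $k_1k_2>1$ lies on such a line, between two points of the curve. Hence (\ref{eq:lin}) holds on the whole convex set
\[
\mathcal K=\{(k_1,k_2):k_1,k_2>0,\ k_1k_2\ge1\}.
\]
The expression in braces is continuous, concave in $u$ on a compact interval, and affine on $\mathcal K$. By the minimax theorem \cite{Sion}, the infimum over $\mathcal K$ and the maximum over $u$ can be exchanged. Finally,
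\begin{equation}\label{eq:inf}
\inf_{\mathcal K}\,(k_1A+k_2B)=
\begin{cases}2\sqrt{AB},&A,B\ge0,\\-\infty,&\text{otherwise}.\end{cases}
\end{equation}
Taking $A=C_\Phi-u$ and $B=C_\Psi-u$ gives $C_\Omega\le U$.

For exactness, start from the real qubit pair with triple $(u,u,K_+(u))$ at the maximizing $u$. Apply Lemma \ref{lem:tail} with $c(x)=a\sqrt{C_\Phi-u}$ and $c(y)=b\sqrt{C_\Psi-u}$. The resulting pairs are real and orthogonal, and their triples tend to $(C_\Phi,C_\Psi,U)$.
\end{proof}

For an equal superposition only $\theta=0$ is allowed, and the exact bound is
\begin{equation}
C_\Omega\le1+\tfrac12\big(\sqrt{C_\Phi}+\sqrt{C_\Psi}\big)^2 .
\end{equation}
For every $C_\Phi$ and $C_\Psi$, this lies at least one bit below (\ref{eq:yue}) and below the best choice of $\lambda$ in (\ref{eq:gour}).

\emph{2. Non-orthogonal states.}
Define
\begin{align}
\Delta_\lambda(a,b,s)=\max\Big\{s^2h\Big(\frac r{s^2}\Big)&-\frac{a^2}\lambda h\Big(\frac p{a^2}\Big)\nonumber\\
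&-\frac{b^2}{1-\lambda}h\Big(\frac q{b^2}\Big)\Big\}.\label{eq:Delta}
\end{align}
The maximum is over all $p,q,r$ such that $(\sqrt p,\sqrt q,\sqrt r)$ and $(\sqrt{a^2-p},\sqrt{b^2-q},\sqrt{s^2-r})$ are both side lengths of triangles, possibly degenerate.

\begin{theorem}\label{thm:gen}
For arbitrary states $|\Phi\rangle,|\Psi\rangle$ and $0<\lambda<1$,
\begin{equation}\label{eq:gen}
s^2C_\Omega\le\frac{a^2C_\Phi}{\lambda}+\frac{b^2C_\Psi}{1-\lambda}+\Delta_\lambda(a,b,s).
\end{equation}
For every $\lambda,a,b,s$, the constant is the smallest possible in each dimension $d\ge2$. Moreover, let $C_\Phi\to\infty$ with $C_\Phi/C_\Psi$ fixed, and put $\lambda_*=a\sqrt{C_\Phi}/(a\sqrt{C_\Phi}+b\sqrt{C_\Psi})$. Then the largest attainable value of $s^2C_\Omega$ is
\begin{equation}\label{eq:asym}
\big(a\sqrt{C_\Phi}+b\sqrt{C_\Psi}\big)^2+\Delta_{\lambda_*}(a,b,s)-O(1/C_\Phi).
\end{equation}
\end{theorem}

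\begin{proof}
For $x,y\in\mathbb C^2$, set $p=|x_1|^2$, $q=|y_1|^2$ and $r=|x_1+y_1|^2$. The values that can occur are exactly those allowed in (\ref{eq:Delta}). So $\Delta_\lambda$ is the maximum of $D_\lambda$ over qubits, and the first two claims follow from Lemma \ref{lem:qubit}.

Taking $\lambda=\lambda_*$ in (\ref{eq:gen}) gives (\ref{eq:asym}) without the error term as an upper bound. Conversely, let $x,y\in\mathbb C^2$ maximize $D_{\lambda_*}$. By Lemma \ref{lem:tail}, the value
\[
F(x+y)+\Big[\sqrt{a^2C_\Phi-F(x)}+\sqrt{b^2C_\Psi-F(y)}\Big]^2
\]
is attainable for large $C_\Phi$. Expanding the square roots turns it into $(a\sqrt{C_\Phi}+b\sqrt{C_\Psi})^2+D_{\lambda_*}(x,y)-O(1/C_\Phi)$.
\end{proof}

By optimality, $\Delta_\lambda\le G_\lambda$ always holds. Also $\Delta_\lambda\le s^2$ by (\ref{eq:Delta}). For $a^2=b^2=1/2$ we have $s^2<2\le G_\lambda$, so the improvement is then strict for every overlap and every $\lambda$.

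\emph{3. Many terms.}
For more than two terms we use a different argument, which also covers the entropy of entanglement.

\begin{theorem}\label{thm:many}
Let $s|\Omega\rangle=\sum_{j=1}^n\alpha_j|\Phi_j\rangle$, with all states normalized, and let $C_j$ be the coherence of $|\Phi_j\rangle$. Then
\begin{equation}\label{eq:many}
C_\Omega\le\log n+\frac1{s^2}\Big(\sum_j|\alpha_j|\sqrt{C_j}\Big)^2 .
\end{equation}
For orthogonal terms with $|\alpha_j|^2=1/n$ the bound is exact. Both statements remain true for bipartite states if coherence is replaced by the entropy of entanglement.
\end{theorem}

\begin{proof}
In view of the map $|i\rangle\mapsto|ii\rangle$, it suffices to prove the inequality for entanglement and the exactness for coherence.

Let $\rho_j$ and $\rho$ be the reduced states of $|\Phi_j\rangle$ and $|\Omega\rangle$ on the first party. Restrict that party to the sum of the supports of the $\rho_j$, which contains the support of $\rho$. Let $\Pi_j(t)$ project onto the eigenvectors of $\rho_j$ with eigenvalue larger than $t$. Let $\Pi(t)$ project onto the sum of the ranges of the $\Pi_j(t)$. The projectors $\Pi(t)$ decrease with $t$, so they are the spectral projectors of
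\[
\sigma=\int_0^1\Pi(t)\,dt .
\]
This operator is the supremum of the $\rho_j$ in Olson's spectral order \cite{Olson}. It satisfies $0<\sigma\le I$. Since the rank of $\Pi(t)$ is at most the sum of the ranks of the $\Pi_j(t)$, we have $\Tr\sigma\le n$. Put
\[
Q=-\log\sigma=\log e\int_0^1[I-\Pi(t)]\,\frac{dt}t\ge0 .
\]
From $\Pi(t)\ge\Pi_j(t)$ we obtain $\Tr\rho_jQ\le S(\rho_j)$, where $S$ is the von Neumann entropy. The relative entropy of $\rho$ with respect to $\sigma/\Tr\sigma$ is nonnegative, so $S(\rho)\le\Tr\rho Q+\log n$. The triangle inequality for the seminorm $\langle v|Q\otimes I|v\rangle^{1/2}$ gives
\[
s\sqrt{\Tr\rho Q}\le\sum_j|\alpha_j|\sqrt{\Tr\rho_jQ}\le\sum_j|\alpha_j|\sqrt{S(\rho_j)},
\]
which proves the inequality.

For exactness, absorb the phases of the $\alpha_j$ into the states. Apply Lemma \ref{lem:tail} to the basis vectors $|1\rangle,\dots,|n\rangle$ with $c(|j\rangle)=\sqrt{C_j}$. The coherence of the superposition tends to $\sum_j\eta(|\alpha_j|^2)+(\sum_j|\alpha_j|\sqrt{C_j})^2$.
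\end{proof}

By the Cauchy--Schwarz inequality, every state in the span of $n$ orthonormal states with entanglements $E_j$ has entanglement at most $\sum_jE_j+\log n$. Gour and Roy \cite{GR} proved this with the constant $2(n-1)$, and noted that no constant below $\log n$ is possible. Theorem \ref{thm:many} closes that gap.

\emph{The lower bounds.---}Lower bounds follow by regarding one term as a superposition of $|\Omega\rangle$ and the other term, as in Refs.~\cite{Gour,Yue}. Let $\check K$ be the largest convex function below $K_-$ on $[0,1]$. Let $c_*\approx0.834$ be the solution of $c\artanh c=1$ in $(0,1)$. The same number marks a transition in the entropic uncertainty relation of a qubit \cite{GMR}.

\begin{theorem}\label{thm:low}
(i) For arbitrary states and $0<\lambda<1$,
\begin{equation}\label{eq:lowgen}
s^2C_\Omega\ge\lambda a^2C_\Phi-\frac{\lambda b^2C_\Psi}{1-\lambda}-\lambda\Delta_\lambda(s,b,a),
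\end{equation}
and likewise with the two terms exchanged. The constant is the best possible.

(ii) For orthogonal states with $a^2+b^2=1$ we have $C_\Omega\ge L$, where
\begin{equation}\label{eq:L}
L=\min_u\Big\{\check K(u)+\big[a\sqrt{C_\Phi-u}-b\sqrt{C_\Psi-u}\,\big]^2\Big\}
\end{equation}
and $0\le u\le\min\{C_\Phi,C_\Psi,1\}$. Among convex functions of $(C_\Phi,C_\Psi)$, this is the largest lower bound on the attainable $C_\Omega$.

(iii) If in addition $\max\{a,b\}\ge c_*$, then $\check K=K_-$, and the attainable values of $C_\Omega$ form exactly the interval $[L,U]$.
\end{theorem}

\begin{proof}
(i) Apply Theorem \ref{thm:gen} to $x=z+(-y)$ and multiply by $\lambda$.

(ii) The overlap $\langle z|{-y}\rangle=-b^2$ is real, so Lemma \ref{lem:qubit} reduces $D_\lambda(z,-y)$ to the real qubit pairs (\ref{eq:K}). This gives
\begin{align}
C_\Omega\ge\min_{0\le u\le1}\big\{K_-(u)&+(a^2-abk_1)(C_\Phi-u)\nonumber\\
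&+(b^2-abk_2)(C_\Psi-u)\big\},\label{eq:linlow}
\end{align}
with $k_1=(1-\lambda)a/b$ and $k_2=1/k_1$. This covers $0<k_1<a/b$. Exchanging the terms covers $k_1>a/b$, and continuity covers $k_1=a/b$.

As in Theorem \ref{thm:orth}, the inequality extends to all of $\mathcal K$. Replacing $K_-$ by $\check K$ does not change the minimum in (\ref{eq:linlow}). The minimax theorem and (\ref{eq:inf}) then yield $C_\Omega\ge L$.

The function $J(A,B)=(a\sqrt A-b\sqrt B)^2$ is convex, and hence so is $L$. Let $u$ be the minimizer in (\ref{eq:L}), and put $A=C_\Phi-u$ and $B=C_\Psi-u$. The point $(u,\check K(u))$ is a convex combination of two points $(u_j,K_-(u_j))$. Lemma \ref{lem:tail} with $c(x)=a\sqrt A$ and $c(y)=-b\sqrt B$ shows that both triples
\[
\big(u_j+A,\ u_j+B,\ K_-(u_j)+J(A,B)\big)
\]
are attainable. The same convex combination of them is $(C_\Phi,C_\Psi,L)$, so no convex lower bound exceeds $L$.

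(iii) We first show that $K_-$ is convex. Put $R=H''/H'$, which is decreasing. For $\varphi<\theta<\pi/4$, the slope of $K_-$ is $H'(\theta-\varphi)/H'(\theta)$, which is positive and increasing. For $0<\theta<\varphi$, the slope is $-H'(\varphi-\theta)/H'(\theta)$. This is negative, and it is nondecreasing provided that
\begin{equation}\label{eq:R}
R(\theta)+R(\varphi-\theta)\ge0 .
\end{equation}

By (\ref{eq:der}), $H''$ vanishes at the angle $\theta_*$ with $\cos2\theta_*=c_*$. The hypothesis says that $\varphi\le2\theta_*$, and $2\theta_*<\pi/4$. Since $R$ is decreasing, it suffices to prove $R(\theta_*-\delta)+R(\theta_*+\delta)\ge0$ for $0\le\delta<\theta_*$. As $H''$ is convex and decreasing,
\[
H''(\theta_*-\delta)\ge-H''(\theta_*+\delta)\ge0 .
\]
Integrating the first inequality over $\delta$ gives $H'(\theta_*-\delta)\le H'(\theta_*+\delta)$. These two facts imply (\ref{eq:R}). Hence $\check K=K_-$.

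Now fix $0\le u\le\min\{C_\Phi,C_\Psi,1\}$, and let $A=C_\Phi-u$ and $B=C_\Psi-u$. Apply Lemma \ref{lem:tail} twice to a real qubit pair with triple $(u,u,K_\pm(u))$. Take $(c(x),c(y))=(a\sqrt A,\,b\sqrt B\cos\chi)$ the first time and $(0,\,b\sqrt B\sin\chi)$ the second time. This shows that
\[
C_\Omega=K_\pm(u)+a^2A+b^2B+2ab\sqrt{AB}\cos\chi
\]
is attainable for every $\chi$. These values depend continuously on $(u,\chi)$, and the two signs agree at $u=0$. They therefore form an interval, which contains both $L$ and $U$.
\end{proof}

The lower bound of Ref.~\cite{Yue} is (\ref{eq:lowgen}) at $\lambda=1/2$, with $(s^2+b^2)\,h\big(b^2/(s^2+b^2)\big)$ in place of $\Delta_{1/2}(s,b,a)/2$. For an equal superposition of orthogonal states, that constant is about $1.38$, while ours is at most $1/4$.

\emph{Conclusion.---}We have found the exact upper bound on the coherence of a superposition of two orthogonal states, and the optimal constants in the upper and lower bounds for two arbitrary states. Both results come from a reduction to a qubit. For $n$ terms we have obtained the optimal additive constant $\log n$, for coherence and for entanglement.

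Two cases are not completely settled. For orthogonal terms with $\max\{a,b\}<c_*$, we have shown only that $L$ is the best convex lower bound. For non-orthogonal terms, each inequality (\ref{eq:gen}) is sharp, but we have shown their minimum over $\lambda$ to be attainable at given coherences only up to the vanishing error in (\ref{eq:asym}). It would be interesting to know whether qubit states, combined with Lemma \ref{lem:tail}, give the exact answer in these cases too.

\end{document}
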